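\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Small bricks are not bad enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $r$--graph has a perfect matching, but it need not have two disjoint ones. Thomassen conjectured that two always exist if the graph is $r$--edge-connected and $r$ is large. Progress around this conjecture has come mainly from constructions with few disjoint perfect matchings. The strongest one, due to Lai and Yan, glues many simple pieces along tight cuts.

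In this paper we determine, up to an additive constant, how far constructions of this kind can go. Suppose that a $t$--edge-connected $r$--graph is glued from any number of pieces, each of which is Class I or has at most $b$ vertices. We prove that it has at least $\max\{\lceil t/b^2\rceil,\lfloor t/2-b^5/6\rfloor\}$ pairwise disjoint perfect matchings. In particular, Thomassen's conjecture holds for all graphs whose bricks have fewer than $\sqrt r$ vertices. We do not settle the conjecture in full, but we show that it is equivalent to a statement about two edges at one vertex, and this is the statement that we prove for small bricks.
\end{abstract}

\section{Motivation}

An \emph{$r$--graph} is an $r$--regular graph in which every set of vertices of odd cardinality is joined to its complement by at least $r$ edges. These graphs were introduced by Seymour \cite{Seymour} as a generalisation of bridgeless cubic graphs. By a theorem of Edmonds \cite{Edmonds}, each of their edges lies in a perfect matching. An $r$--graph is \emph{Class I} if its edge set splits into $r$ perfect matchings, and \emph{Class II} otherwise.

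One might expect a Class II $r$--graph to contain many disjoint perfect matchings when $r$ is large. However, Rizzi \cite{Rizzi} constructed, for every $r\geq4$, an $r$--graph in which any two perfect matchings intersect. Such graphs are called \emph{poorly matchable}. All known examples with $r\geq 4$ have an edge-cut of size at most four (see \cite{MMSW2}), and it is believed that high connectivity rules them out.

\begin{conjecture}[Thomassen \cite{Thomassen}]\label{conj:T}
If $r$ is sufficiently large, then every $r$--edge-connected $r$--regular graph of even order has two disjoint perfect matchings.
\end{conjecture}

The following parameters put the conjecture in a wider setting.

\begin{definition}
Let $p(G)$ be the maximum number of pairwise disjoint perfect matchings of $G$. For $1\le t\leq r$, let $m(t,r)$ be the minimum of $p(G)$ over all $t$--edge-connected $r$--graphs $G$.
\end{definition}

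Upper bounds for $m(t,r)$ were obtained by Mattiolo and Steffen \cite{MS} and by Ma, Mattiolo, Steffen and Wolf \cite{MMSW1,MMSW2}. Very recently, Lai and Yan \cite{LY} confirmed a conjecture from \cite{MMSW2} by proving that $m(t,r)\leq t/2-1$ for every even $t\geq4$. In the other direction, we are not aware of any general bound better than $m(t,r)\geq1$. Positive results exist for special classes: planar $r$--graphs are Class I \cite{JMS}, and sufficiently dense $r$--graphs have $r-2$ disjoint perfect matchings \cite{CFS}.

The examples of Lai and Yan are built by repeating one operation. An edge-cut of an $r$--graph $G$ is \emph{tight} if it has exactly $r$ edges and its two sides have odd cardinality. Contracting one side or the other gives two $r$--graphs, the \emph{contractions} of the cut, and $G$ is said to be obtained by \emph{splicing} them. Splicing two Class I graphs gives a Class I graph, but the parameter $p$ behaves much worse. The poorly matchable graphs in \cite{LY} are spliced from pieces which each have at least $r-2$ disjoint perfect matchings. It is therefore natural to ask whether a more elaborate choice of small pieces could refute Conjecture \ref{conj:T}.

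\begin{definition}
An $r$--graph is \emph{$b$--composite} if it is Class I, or has at most $b$ vertices, or has a non-trivial tight cut whose two contractions are $b$--composite. Let $m_b(t,r)$ be the minimum of $p(G)$ over all $t$--edge-connected $b$--composite $r$--graphs $G$.
\end{definition}

This definition restricts neither the number of pieces nor the order of the Class I pieces. The graphs of \cite{LY} are $10$--composite, since their pieces are bipartite, or have four vertices, or are Petersen graphs with parallel edges. More generally, a connected $r$--graph is $b$--composite whenever each of its \emph{bricks}, in the sense of Lov\'asz \cite{Lovasz}, has at most $b$ vertices. Indeed, the decomposition in \cite{Lovasz} uses odd cuts met exactly once by every perfect matching. Such cuts have $r$ edges by Theorem \ref{thm:Edmonds} below, and the pieces which are not bricks are bipartite, hence Class I.

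Our main result is the following.

\begin{theorem}\label{thm:main}
For all positive integers $b$ and $t\leq r$,
\[
m_b(t,r)\geq\max\left\{\left\lceil \frac{t}{b^2}\right\rceil,\ \left\lfloor \frac t2-\frac{b^5}{6}\right\rfloor\right\}.
\]
\end{theorem}

\begin{corollary}\label{cor:T}
Every $r$--edge-connected $r$--graph whose bricks all have fewer than $\sqrt r$ vertices has two disjoint perfect matchings.
\end{corollary}

Together with \cite{LY}, Theorem \ref{thm:main} gives
\[
\lfloor t/2-b^5/6\rfloor\leq m_b(t,r)\leq t/2-1\qquad\text{for } b\geq10 \text{ and even } t\geq4 .
\]
Thus, for fixed $b$, the parameter is determined up to an additive constant. Conjecture \ref{conj:T} remains open for graphs with large Class II pieces.

In Section \ref{sec:f} we replace $p(G)$ by a parameter $f(G)$ which behaves well under splicing. Section \ref{sec:outside} contains our main tool, valid for $r$--graphs of any order. It produces $r$ perfect matchings which can overlap only in a prescribed subgraph. In Section \ref{sec:small} we use it to bound $f(G)$ and to prove Theorem \ref{thm:main}. In Section \ref{sec:relation} we show that Conjecture \ref{conj:T} is equivalent to its analogue for $f(G)$.

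\section{Notation and definitions}

Graphs are finite and may have parallel edges, but no loops. For $X\subseteq V(G)$, the set of edges with exactly one end in $X$ is denoted by $\partial X$, and $G/X$ is obtained by contracting $X$ to one vertex and deleting loops. The cut $\partial X$ is \emph{odd} if $|X|$ is odd, and \emph{non-trivial} if both its sides have at least two vertices. We write $G+J$ for the graph obtained by adding the edges of $J$ to $G$. The characteristic vector of an edge set $M$ is $\chi^M$, and $y(F)=\sum_{e\in F}y_e$ for a vector $y$ indexed by the edges.

For a graph $G$ of even order, let $\mathcal C(G)$ be the cone of non-negative combinations of characteristic vectors of perfect matchings.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:Edmonds}
A vector $y\geq0$ belongs to $\mathcal C(G)$ if and only if there is a number $\rho$ such that $y(\partial v)=\rho$ for every vertex $v$, and $y(\partial X)\geq\rho$ for every odd cut $\partial X$.
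\end{theorem}

We call $\rho$ the \emph{degree} of $y$. So $r$--graphs correspond to integral vectors of degree $r$ in such cones.

For a graph $K$, let $D(K)$ be the set of vertices missed by some maximum matching. Let $A(K)$ be the set of vertices outside $D(K)$ with a neighbour in $D(K)$.

\begin{theorem}[Gallai and Edmonds, see {\cite[Section 3.2]{LP}}]\label{thm:GE}
Suppose that a maximum matching of $K$ misses exactly one vertex. Then $K[D(K)]$ has $|A(K)|+1$ components, all of odd order, and the other components of $K-A(K)$ have even order. Moreover, every non-empty set $A'\subseteq A(K)$ has neighbours in at least $|A'|+1$ components of $K[D(K)]$.
\end{theorem}

A graph is \emph{elementary} if the union of its perfect matchings is a connected spanning subgraph.

\begin{theorem}[see {\cite[Section 5.1]{LP}}]\label{thm:elem}
A graph $H$ is elementary if and only if, for every $S\subseteq V(H)$, the graph $H-S$ has at most $|S|$ odd components, and has no even component when equality holds and $S\neq\emptyset$.
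\end{theorem}

\section{The parameter $f(G)$}\label{sec:f}

\begin{definition}
For an $r$--graph $G$, let $f(G)$ be the largest $k\leq r$ with the following property: for any $k$ edges incident with a common vertex, there are $k$ pairwise disjoint perfect matchings, each containing one of these edges.
\end{definition}

Clearly $p(G)\geq f(G)$, and $f(G)=r$ if $G$ is Class I. The next observation is the usual way of combining perfect matchings across a tight cut.

\begin{lemma}\label{lem:tight}
If $G_1$ and $G_2$ are the contractions of a tight cut of $G$, then $f(G)\geq\min\{f(G_1),f(G_2)\}$.
\end{lemma}

\begin{proof}
Let $k$ be this minimum, and prescribe $k$ edges at a vertex $z$. Let $X$ be the side of the cut not containing $z$. Choose $k$ disjoint perfect matchings of $G/X$ through the prescribed edges. They use $k$ distinct edges of $\partial X$. In the other contraction these edges have a common end, so they lie in $k$ disjoint perfect matchings of that graph. Uniting the matchings which use the same edge of $\partial X$ gives the required matchings of $G$.
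\end{proof}

Edge-connectivity enters our proofs through the following count.

\begin{lemma}\label{lem:count}
Let $y\in\mathcal C(G)$ and $R\subseteq E(G)$. Suppose that $y(\partial U)>2y(R)$ for every non-empty proper subset $U$ of $V(G)$. Then the edges $e\notin R$ with $y_e>0$ form an elementary spanning subgraph.
\end{lemma}

\begin{proof}
Call this subgraph $H$, and let $\rho$ be the degree of $y$. Taking $U$ to be a single vertex shows that $\rho>2y(R)$. Let $S\subseteq V(G)$. An edge of positive weight leaving a component of $H-S$ either has an end in $S$ or belongs to $R$. Summing over the components $Q$ of $H-S$, we get
\[
\sum_Q y(\partial Q)\leq\rho|S|+2y(R).
\]
Each odd component contributes at least $\rho$, so there are at most $|S|$ of them. If there are exactly $|S|>0$, then there is no even component, since it would contribute more than $2y(R)$. The result follows from Theorem \ref{thm:elem}.
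\end{proof}

\section{Perfect matchings which overlap only in a given subgraph}\label{sec:outside}

Suppose that the edges of an elementary graph $H$ may be used any number of times. We show that all $r$ edges at a vertex can then be extended to perfect matchings without using any other edge twice. No connectivity assumption is needed.

\begin{theorem}\label{thm:outside}
Let $G$ be an $r$--graph and let $z\in V(G)$. Let $H$ be an elementary graph on $V(G)$, whose edges are distinct from those of $G$ but may be parallel to them. Then $G+E(H)$ has perfect matchings $M_e$, one for each edge $e$ of $G$ incident with $z$, such that $e\in M_e$ and no edge of $G$ belongs to two of them.
\end{theorem}

\begin{proof}
Let $n=|V(G)|$, $K=H-z$, $D=D(K)$ and $A=A(K)$. A maximum matching of $K$ misses exactly one vertex. By Theorem \ref{thm:GE}, deleting $A\cup\{z\}$ from $H$ leaves $|A|+1$ odd components. By Theorem \ref{thm:elem} it leaves no even component. Hence $V(K)=A\cup D$.

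\medskip
\noindent\textbf{Claim I:} There is a subgraph $T$ of $K$, consisting of $K[D]$ and two edges at each vertex of $A$, which becomes a tree when the components of $K[D]$ are contracted.

\emph{Proof of Claim I.} This is a standard consequence of the last part of Theorem \ref{thm:GE}. By Hall's theorem, we can match the vertices of $A$ to distinct components of $K[D]$. Exactly one component is left over, and we grow the tree from it. At any stage, let $A'$ be the set of vertices of $A$ whose component has not yet been reached. Exactly $|A'|$ components have not been reached. So, if $A'\neq\emptyset$, some $a\in A'$ has an edge to a reached component. We add this edge, the matching edge at $a$, and the component matched to $a$. Repeating this step proves the claim.

\medskip
For $B\subseteq A$, the graph $T-B$ has exactly $|B|+1$ components. Each has odd order, since for some $j$ it consists of $j$ components of $K[D]$ and $j-1$ vertices of $A$. We say that an edge $g$ of $G-z$ \emph{spans} a vertex $a\in A$ if $a$ is an end of $g$, or if the ends of $g$ lie in different components of $T-a$. By the tree structure,
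\begin{equation}\label{eq:span}
g\text{ spans no vertex of }B\iff\text{both ends of $g$ lie in one component of }T-B .
\end{equation}
A \emph{demand} is a pair $(h,a)$, where $a\in A$ and $h$ is an edge of $G$ incident with $a$.

\medskip
\noindent\textbf{Claim II:} There is an injective map $\varphi$ from the demands to $E(G-z)$ such that $\varphi(h,a)$ spans $a$ for every demand $(h,a)$.

\emph{Proof of Claim II.} Every vertex of $A$ occurs in exactly $r$ demands. By Hall's theorem, it suffices to show that, for each $B\subseteq A$, at least $r|B|$ edges of $G-z$ span a vertex of $B$. Since $G$ is an $r$--graph, a set $X$ of odd cardinality induces at most $r(|X|-1)/2$ edges of $G$. The $|B|+1$ components of $T-B$ have odd order and contain $n-1-|B|$ vertices in total. By \eqref{eq:span}, the number of edges of $G-z$ spanning no vertex of $B$ is therefore at most
\[
\frac r2\bigl((n-1-|B|)-(|B|+1)\bigr)=\frac{r(n-2)}2-r|B| .
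\]
As $G-z$ has exactly $r(n-2)/2$ edges, the claim follows.

\medskip
For $J\subseteq E(G-z)$, put $D_J=D(K+J)$. This is the set of vertices $u$ for which $(K+J)-u$ has a perfect matching, and it contains $D$.

\medskip
\noindent\textbf{Claim III:} If $g\in J$ has both ends in $D_J$, then every vertex spanned by $g$ belongs to $D_J$.

\emph{Proof of Claim III.} Let $B=A\setminus D_J$, so that $V(K)=B\cup D_J$. Every vertex of $B$ has a neighbour in $D$, and hence $A(K+J)=B$. By Theorem \ref{thm:GE}, the graph $(K+J)-B$ has exactly $|B|+1$ components. Its spanning subgraph $T-B$ has the same number of components, so the components of these two graphs have the same vertex sets. Since $g$ is an edge of $(K+J)-B$, both its ends lie in one component of $T-B$. By \eqref{eq:span}, it spans no vertex of $B$.

\medskip
Now form a digraph on $E(G)$ with an arc from $h$ to $\varphi(h,a)$ for every demand $(h,a)$. Since $\varphi$ is injective, all indegrees are at most one, and the edges incident with $z$ have indegree zero. Consequently, for each edge $e$ incident with $z$, the edges reachable from $e$ form a tree directed away from $e$. Moreover, the trees belonging to different edges $e$ are disjoint. Let $J_e\subseteq E(G-z)$ be the set of members of the tree of $e$ other than $e$ itself.

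We show that, for every $h\in J_e\cup\{e\}$, each end $a\neq z$ of $h$ lies in $D_{J_e}$. We use induction from the leaves of the tree towards $e$. If $a\in D$, there is nothing to prove. If $a\in A$, then $g=\varphi(h,a)$ is a child of $h$. Both ends of $g$ lie in $D_{J_e}$ by induction, and $g$ spans $a$. Thus $a\in D_{J_e}$ by Claim III.

In particular, if $e=zu$, then $(K+J_e)-u$ has a perfect matching. Adding $e$ to it gives a perfect matching $M_e$ with $M_e\cap E(G)\subseteq J_e\cup\{e\}$. These sets are pairwise disjoint, as required.
\end{proof}

\section{The parameter $f(G)$ for graphs of small order}\label{sec:small}

To apply Theorem \ref{thm:outside}, we need an elementary subgraph with enough parallel edges to serve all the matchings. We find one in two ways, which give the two bounds of Theorem \ref{thm:main}.

\subsection{Using the large parallel classes}

\begin{proposition}\label{prop:first}
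Let $G$ be a $t$--edge-connected $r$--graph and let $k\leq r$. If fewer than $t/2$ edges of $G$ belong to parallel classes of size less than $k$, then $f(G)\geq k$. In particular, if $G$ has at most $b$ vertices, then $f(G)\geq\lceil t/b^2\rceil$.
\end{proposition}

\begin{proof}
Let $R$ be the set of these edges. By Lemma \ref{lem:count}, applied to the all-ones vector, $G-R$ is elementary. Let $H$ be a copy of it. Given $k$ edges at a vertex $z$, take the $k$ corresponding matchings from Theorem \ref{thm:outside}. They use distinct edges of $G$ at $z$. They also use distinct edges of $G$ between any two vertices which are not adjacent in $H$. Two vertices of $G-z$ which are adjacent in $H$ are joined by at least $k$ edges of $G$, so we can give a different one to each matching that pairs them. This yields $k$ disjoint perfect matchings of $G$ through the given edges.

For the last assertion, let $k=\lceil t/b^2\rceil$. Then $|R|\leq(k-1)\binom b2<t/2$.
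\end{proof}

\subsection{Reserving a few perfect matchings}

For $y\in\mathcal C(G)$, we call a perfect matching $M$ \emph{available for $y$} if $y-\varepsilon\chi^M\in\mathcal C(G)$ for some $\varepsilon>0$. Every matching which has a positive coefficient in a decomposition of $y$ is available.

\begin{lemma}\label{lem:available}
Let $y\in\mathcal C(G)$ and let $F$ be a set of edges incident with a vertex $z$. Suppose that $y(\partial U)>2y(F)$ for every non-empty proper subset $U$ of $V(G)$. Then the union of the perfect matchings which are available for $y$ and avoid $F$ is a connected spanning subgraph of $G$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Let $\rho$ be the degree of $y$. Suppose first that $y(\partial X)>\rho$ for every non-trivial odd cut. By Theorem \ref{thm:Edmonds}, every perfect matching consisting of edges of positive weight is available, and we are done by Lemma \ref{lem:count}.

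Otherwise, choose a non-trivial odd cut with $y(\partial X)=\rho$ and $z\notin X$. Let $G_1=G/X$, and let $G_2$ be obtained by contracting $V(G)\setminus X$ to a vertex $z'$. By Theorem \ref{thm:Edmonds}, the restriction $y_i$ of $y$ to $G_i$ lies in $\mathcal C(G_i)$.

Suppose that $M_i$ is available for $y_i$, for $i=1,2$, and that $M_1$ and $M_2$ use the same edge of $\partial X$. Then $M_1\cup M_2$ is available for $y$. Indeed, for small $\varepsilon>0$, decompose both vectors $y_i-\varepsilon\chi^{M_i}$ into perfect matchings. For each $e\in\partial X$, the matchings containing $e$ have the same total coefficient in the two decompositions. They can therefore be paired to give a decomposition of $y-\varepsilon\chi^{M_1\cup M_2}$.

Let $\mathcal M_1$ be the set of perfect matchings available for $y_1$ which avoid $F$. Let $F'$ be the set of edges of $\partial X$ lying in no member of $\mathcal M_1$. In a decomposition of $y_1$, every matching contains exactly one edge of $\partial X$, and if this edge is in $F'$, then the matching meets $F$. Hence $y(F')\leq y(F)$. Let $\mathcal M_2$ be the set of perfect matchings available for $y_2$ which avoid $F'$. Every cut of $G_i$ is a cut of $G$, and the edges of $F'$ are incident with $z'$. So, by induction, the union $H_i$ of $\mathcal M_i$ is a connected spanning subgraph of $G_i$, for $i=1,2$.

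By the definition of $F'$, every member of $\mathcal M_2$ shares its edge of $\partial X$ with a member of $\mathcal M_1$. Conversely, a member of $\mathcal M_1$ uses an edge of $\partial X\setminus F'$ of positive weight. This edge lies in some matching of a decomposition of $y_2$, and that matching belongs to $\mathcal M_2$. Therefore the union in the statement contains all edges of $H_1$ and $H_2$.

Finally, $H_2-z'$ is connected. Indeed, it has exactly one odd component, and an edge from $z'$ to an even component would lie in no perfect matching of $H_2$. So the union in the statement is connected on $X$, and it is connected after contracting $X$. The result follows.
\end{proof}

\begin{theorem}\label{thm:second}
Let $G$ be a $t$--edge-connected $r$--graph of order $n$. Then $f(G)\geq\lfloor t/2-n^5/6\rfloor$.
\end{theorem}

\begin{proof}
A graph of order two is Class I, so let $n\geq4$. Let $F$ be a set of $k$ edges at a vertex $z$, where $1\leq k\leq t/2-n^5/6$. Merge the edges of each parallel class into one edge, except that edges of $F$ are not merged with edges outside $F$. Call the resulting graph $\widetilde G$, and keep the name $F$ for the image of $F$. Let $x$ be the vector of multiplicities. Then $x\in\mathcal C(\widetilde G)$ and $x(F)=k$. The graph $\widetilde G$ has at most $q=(n-1)(n+2)/2$ edges, and
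\begin{equation}\label{eq:loss}
(q+n)\,q\,\frac n2\leq\frac{n^3(n+1)(n+3)}8<\frac{n^5}3\leq t-2k .
\end{equation}

\noindent\textbf{Claim:} There are perfect matchings $N_1,\ldots,N_s$ of $\widetilde G$ which avoid $F$ and have a connected union, such that $x'=x-q\sum_{i=1}^s\chi^{N_i}$ belongs to $\mathcal C(\widetilde G)$.

\emph{Proof of Claim.} Start with $y=x$ and with no recorded matchings. As long as the recorded matchings do not form a connected spanning subgraph, perform the following step. By Lemma \ref{lem:available}, choose a matching $M$ which is available for $y$, avoids $F$, and joins two components of that spanning subgraph. Let $\lambda$ be the largest number such that $y-\lambda\chi^M\in\mathcal C(\widetilde G)$.
\begin{itemize}
\item If $\lambda\geq q$, record $M$ and replace $y$ by $y-q\chi^M$.
\item If $\lambda<q$, replace $y$ by $y-\lambda\chi^M$ without recording $M$.
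\end{itemize}
There are fewer than $n$ steps of the first kind. The smallest face of $\mathcal C(\widetilde G)$ containing $y$ never grows. By the maximality of $\lambda$, its dimension decreases at each step of the second kind. Hence there are at most $q$ steps of the second kind.

A step leaves $y(F)=k$ unchanged and lowers the weight of any cut by at most $qn/2$. By \eqref{eq:loss}, all cuts have weight more than $2k$ throughout the process. So Lemma \ref{lem:available} does apply at every step. At the end, $x'$ is the sum of the final vector $y$ and of the vectors subtracted in steps of the second kind. This proves the claim.

\medskip
The graph $H$ formed by $N_1,\ldots,N_s$ is elementary. We have $x-x'\geq q$ on the edges of $H$, and $x'=x$ on $F$. By Carath\'eodory's theorem, we can write $x'=\sum_j\lambda_j\chi^{M_j}$ with $\lambda_j\geq0$ and at most $q$ perfect matchings $M_j$. The vector
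\[
x''=x'-\sum_j\lfloor\lambda_j\rfloor\chi^{M_j}
\]
is integral, belongs to $\mathcal C(\widetilde G)$, and has degree $r''<q$. If $r''>0$, then $x''$ is the vector of multiplicities of an $r''$--graph. Applying Theorem \ref{thm:outside} to this graph, to $z$ and to a copy of $H$, we obtain $r''$ perfect matchings of $\widetilde G$. They use an edge $e$ at most $x''_e$ times if $e\notin E(H)$, and at most $x''_e+q$ times if $e\in E(H)$. They use each edge $e$ at $z$ exactly $x''_e$ times.

Add $\lfloor\lambda_j\rfloor$ copies of each $M_j$ to this list, which is empty if $r''=0$. The resulting list uses every edge $e$ of $\widetilde G$ at most $x_e$ times, with equality on $F$. It therefore gives pairwise disjoint perfect matchings of $G$ which cover all $k$ prescribed edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$ be the stated maximum. We show by induction on the order that $f(G)\geq k$ for every $t$--edge-connected $b$--composite $r$--graph $G$. This is clear if $G$ is Class I. If $G$ has at most $b$ vertices, it follows from Proposition \ref{prop:first} and Theorem \ref{thm:second}. Otherwise, $G$ has a non-trivial tight cut whose contractions are $b$--composite. These are smaller $t$--edge-connected $r$--graphs, and Lemma \ref{lem:tight} completes the proof.
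\end{proof}

Corollary \ref{cor:T} follows by taking $t=r$ and $b<\sqrt r$.

\section{A relation between $f(G)$ and $p(G)$}\label{sec:relation}

Prescribing edges at a vertex may seem to ask for more than Conjecture \ref{conj:T} does. We now show that it does not. The idea of amplifying a local obstruction by repeated splicing is due to Rizzi \cite{Rizzi} and is also central in \cite{LY}. The version below is designed to keep the edge-connectivity equal to $r$.

\begin{theorem}\label{thm:equiv}
For all sufficiently large $r$, we have $m(r,r)\geq2$ if and only if $f(G)\geq2$ for every $r$--edge-connected $r$--graph $G$.
\end{theorem}

\begin{proof}
One implication is trivial. For the other, suppose that some $r$--edge-connected $r$--graph has $f<2$. We construct a poorly matchable one.

Splicing preserves $r$--edge-connectivity. To see this, let $\partial X$ be the tight cut, and let $\partial Y$ be a cut which is not a cut of either contraction. Then $\partial(X\cap Y)$ and $\partial(X\cup Y)$ are cuts of the contractions, and $|\partial Y|\geq|\partial(X\cap Y)|+|\partial(X\cup Y)|-|\partial X|\geq r$.

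Call a set $F$ of edges at a vertex $z$ \emph{exclusive} if these edges have at most two ends other than $z$, and any two perfect matchings which both meet $F$ have a common edge. By assumption, some $r$--edge-connected $r$--graph has an exclusive set of size two.

\medskip
\noindent\textbf{Claim I:} Let $3\leq s\leq\lceil2r/3\rceil$. There is an $r$--edge-connected $r$--graph $W_s$ with vertex set $A\cup B$, where $A=\{z,a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3,b_4\}$, such that:
\begin{itemize}
\item $A$ induces $s$ edges, each joining $z$ to $a_1$ or $a_2$;
\item $B$ induces $s$ edges, divided as equally as possible among the three sides of the triangle $b_1b_2b_3$.
\end{itemize}

\emph{Proof of Claim I.} We first allow real multiplicities. Give $za_1$ and $za_2$ multiplicity $s/2$, and each side of the triangle multiplicity $s/3$. Let $\alpha(u)$ be the degree of $u$ so far. For $u\in A$ and $v\in B$, give $uv$ multiplicity
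\begin{equation}\label{eq:mult}
\frac r4+\frac s8-\frac{\alpha(u)+\alpha(v)}4 .
\end{equation}
All degrees are now equal to $r$. For $s=0$, all multiplicities \eqref{eq:mult} equal $r/4$, and every non-trivial cut has size at least $3r/2$. For $s=2r/3$, we measure multiplicities in units of $r/36$. The edges $za_1$ and $za_2$ have multiplicity $12$, the sides of the triangle have multiplicity $8$, and the others are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
 & $z$ & $a_1,a_2$ & $a_3$\\
\midrule
$b_1,b_2,b_3$ & $2$ & $5$ & $8$\\
$b_4$ & $6$ & $9$ & $12$\\
\bottomrule
\end{tabular}
\end{center}
By inspection, sets of two, three and four vertices induce at most $12$, $27$ and $48$ units, respectively. So every non-trivial cut has at least $48$ units, that is, size at least $4r/3$. All multiplicities are affine functions of $s$. Hence, for $0\leq s\leq2r/3$, non-trivial cuts have size at least $4r/3$ and the multiplicities \eqref{eq:mult} are at least $r/18$.

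For an integer $s$ as in the claim, round the multiplicities inside $A$ and inside $B$, keeping both totals equal to $s$. Recompute \eqref{eq:mult} with the new values of $\alpha$. The resulting $4\times4$ matrix has integral row and column sums, so its entries can be rounded up or down without changing these sums. Every multiplicity now differs by at most an absolute constant from its value for the real parameter $\min\{s,2r/3\}$. For large $r$, the claim follows.

\medskip
\noindent\textbf{Claim II:} Let $3\leq s\leq\lceil2r/3\rceil$. If some $r$--edge-connected $r$--graph has an exclusive set of size $s-1$, then some such graph has one of size $s$.

\emph{Proof of Claim II.} Let $F$ be an exclusive set of size $s-1$ at a vertex $v$ of $G$. Each of $b_1,b_2,b_3$ is incident with at most $\lceil2s/3\rceil\leq s-1$ edges of the triangle of $W_s$. For $i=1,2,3$, splice a copy of $G$ into $W_s$, replacing $b_i$ by a copy $X_i$ of $G-v$. Do this so that the triangle edges at $b_i$ correspond to edges of $F$. We show that the set $F'$ of the $s$ edges inside $A$ is exclusive in the new graph.

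Let $M$ be a perfect matching meeting $F'$. Two vertices of $A$ are matched to each other and a third is matched to $b_4$. So at most one edge of $M$ joins $A$ to $X_1\cup X_2\cup X_3$. For at least two indices $i$, the set $M\cap\partial X_i$ therefore consists of triangle edges only. For such an index, this set has odd cardinality, and its edges end in at most two vertices of $X_i$. Hence it is a single edge, and $M$ induces a perfect matching of the $i$th copy of $G$ which meets $F$. Any two perfect matchings meeting $F'$ have such an index in common, and so they have a common edge. This proves the claim.

\medskip
By Claim II, we reach an exclusive set of size $\lceil2r/3\rceil$. Take $K_4$ on $\{a,b_1,b_2,b_3\}$, and give its three perfect matchings multiplicities which sum to $r$ and are as equal as possible. This is an $r$--edge-connected $r$--graph. Each $b_i$ is incident with at most $\lceil2r/3\rceil$ edges of the triangle $b_1b_2b_3$, so we can replace $b_1,b_2,b_3$ as in Claim II. Every perfect matching of the resulting graph has exactly one edge from $a$ to $X_1\cup X_2\cup X_3$. By the argument of Claim II, any two perfect matchings intersect.
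\end{proof}

\section{Final remarks and related problems}

Table \ref{tab} collects the bounds discussed above.

\begin{table}[h]
\centering
\begin{tabular}{ccc}
\toprule
$t$--edge-connected $r$--graphs & lower bound & upper bound \cite{LY}\\
\midrule
all & $1$ & $t/2-1$\\
$b$--composite & $\max\{\lceil t/b^2\rceil,\lfloor t/2-b^5/6\rfloor\}$ & $t/2-1$\\
\bottomrule
\end{tabular}
\caption{The minimum of $p(G)$, for even $t\geq4$ and $b\geq10$}
\label{tab}
\end{table}

By Lemma \ref{lem:tight} and Theorem \ref{thm:equiv}, Conjecture \ref{conj:T} reduces to proving that $f(G)\geq2$ for $r$--edge-connected Class II graphs without non-trivial tight cuts. Proposition \ref{prop:first} does this whenever fewer than $r/2$ edges are parallel to no other edge. The order of the pieces is used only to find an elementary subgraph with spare parallel edges, and our method says nothing about large Class II pieces in which no such subgraph exists.

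The second bound of Theorem \ref{thm:main} suggests the following question, which goes well beyond Conjecture \ref{conj:T}.

\begin{problem}
Is there an absolute constant $c$ such that $m(t,r)\geq t/2-c$ for all $t\leq r$?
\end{problem}

A more modest step would be to remove the additive loss for small pieces.

\begin{problem}
Let $b\geq10$ be fixed. Is it true that $m_b(t,r)=t/2-1$ for all sufficiently large even $t$ and all $r\geq t$?
\end{problem}

\end{document}
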